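# Congruence from composition: a short construction of thin concurrent games and concurrent Hyland–Ong games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellan, Clairambault and Winskel proved that thin concurrent games form a compact closed category and that concurrent Hyland–Ong games form a cartesian closed category. The central difficulty is that weak isomorphism of strategies must be a congruence. We show that two strategies are weakly isomorphic exactly when their symmetries extend to one groupoid obeying the axioms for the symmetry of a single strategy. Congruence and closure under composition then become the same lemma. This gives a short, self-contained proof of both theorems, for the original definitions.

## 1. Introduction

We prove the two main results of [CCW]. All terms are defined below.

**Theorem A.** Thin concurrent games, with ∼-strategies up to weak isomorphism, form a compact closed category $\mathbf{Tcg}$.

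**Theorem B.** Countable negative arenas, with negative single-threaded ∼-strategies between their expansions up to weak isomorphism, form a cartesian closed category $\mathbf{Cho}$.

As in [CCW], Theorem A allows arbitrary consistency relations and Theorem B uses binary conflict.

### Previous proofs

The proof in [CCW] has three layers.

1. It imports the compact closed category of games without symmetry [RW, CCRW].
2. It proves that strategies with symmetry compose.
3. It proves congruence by *synchronization up to symmetry*. Configurations that match up to symmetry are reindexed until they match exactly, which shows that the interaction pullback is a bipullback. The resulting weak equivalence is turned into a weak isomorphism by factoring symmetries into positive and negative parts.

The most streamlined accounts I know are those based on Clairambault's monograph [C24], as presented in [CC, COP, C26]. They simplify calculations by using $+$-covered configurations, but congruence still rests on synchronization up to symmetry; see also [C20, §3.2]. Paquet [P] gave a bicategorical refinement, and Clairambault and Forest [CF] abstracted the bipullback argument to spans of groupoids. Paquet and Winskel [PW] place thin games in a more general theory based on pseudo-pullbacks and Street fibrations.

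### What is new

The new ingredient is the notion of a *joint symmetry* on a family of strategies, together with Lemma 1: two strategies are weakly isomorphic if and only if they have a joint symmetry. The argument that symmetries compose works unchanged for families (Lemma 3). For one-member families it says that strategies compose. For two-member families it is congruence.

Thus Lemma 1, which does not mention composition, replaces the whole third layer. We never synchronize up to symmetry, and we need no bipullbacks, no factorization of symmetries and no modification of the outer games. The same lemma shows that weak equivalence and weak isomorphism coincide [CCW, Corollary 3.30].

There are two smaller simplifications. Copycat is handled by a direct argument, again without factorization. Products and exponentials are obtained as bijections of hom-sets, so there are no equations to check for an evaluation strategy. We also prove what we need of the first layer, so no result about games is assumed.

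### Ideas taken from elsewhere

The definitions come from [RW, W, CCW], and polarized symmetries go back to Melliès [M]. Joint symmetries are inspired by AJM games [AJM], where a strategy is uniform when it is equivalent to itself. The extension step in Lemma 3 and the reindexings for pairing and currying are from [CCW]. The method of $+$-covered configurations in Section 6 is from [CC, C24]. Pointers are those of Hyland and Ong [HO].

## 2. Definitions

An **event structure** is a poset $E$ in which every $[e]=\{d:d\le e\}$ is finite, with a family of finite *consistent* sets. This family contains $\emptyset$ and the singletons, and is closed under subsets and down-closure. A **configuration** is a consistent down-closed set.

We write $d\lessdot e$, and call this a *cover*, if $d$ is an immediate predecessor of $e$. An event $e\notin x$ is *enabled* at a configuration $x$ if $x+e:=x\cup\{e\}$ is a configuration.

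Every event has a polarity, $+$ or $-$, which maps and symmetries preserve. We write $x\subseteq^p y$ if $x\subseteq y$ and all of $y\setminus x$ has polarity $p$. We use the same notation for bijections, viewed as sets of pairs.

A **map** $f$ of event structures sends each configuration injectively onto a configuration. Since $f[e]$ is down-closed, $f$ preserves minimal events, and

$$fd\le fe\ \Longrightarrow\ d\le e\qquad\text{for } d,e \text{ in one configuration.}\tag{1}$$

An **isomorphism family** is a set of bijections between configurations, called *symmetries*. It contains the identities and is closed under composition, inverses and restriction to subconfigurations. Moreover, each symmetry extends to a symmetry on any configuration containing its domain.

A **game** (a thin concurrent game) is an event structure $A$ with isomorphism families $\tilde A_+,\tilde A_-\subseteq\tilde A$ such that:

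- **(G1)** $\tilde A_+\cap\tilde A_-$ contains only identities;
- **(G2)** for $p=\pm$, if $\alpha\in\tilde A_p$ and $\alpha\subseteq^p\alpha'\in\tilde A$, then $\alpha'\in\tilde A_p$.

In particular,

$$\mathrm{id}_x\subseteq^-\alpha\in\tilde A_+\ \Longrightarrow\ \alpha\text{ is an identity.}\tag{2}$$

The dual $A^\perp$ reverses polarities and exchanges $\tilde A_+$ with $\tilde A_-$. The game $A\parallel B$, also written $A\otimes B$, is the disjoint union with componentwise structure. The empty game is $1$.

A **plain strategy** on $A$ is a map $\sigma:S\to A$ that is:

- *receptive*: if a negative $a$ is enabled at $\sigma x$, then exactly one event over $a$ is enabled at $x$;
- *courteous*: if $s\lessdot s'$, with $s$ positive or $s'$ negative, then $\sigma s\lessdot\sigma s'$.

Let $(\sigma_i:S_i\to A)_{i\in I}$ be plain strategies. A bijection $\theta:x\to y$ from a configuration of $S_i$ to one of $S_j$ has a **display**

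$$\partial\theta=\{(\sigma_i s,\ \sigma_j\theta s):s\in x\}.$$

**Definition.** A **joint symmetry** on $(\sigma_i)$ consists of sets $G_{ij}$ of such bijections, with displays in $\tilde A$, satisfying the following.

- **(J1)** $G_{ii}$ contains the identities, $G_{jk}\circ G_{ij}\subseteq G_{ik}$, and $G_{ij}^{-1}\subseteq G_{ji}$. Each $G_{ij}$ contains the empty bijection and is closed under restriction to subconfigurations.
- **(J2)** If $\theta\in G_{ij}$ and a positive $s$ is enabled at its domain, then $\theta+(s,s')\in G_{ij}$ for exactly one $s'$.
- **(J3)** If $\theta\in G_{ij}$, $s$ is negative, and $\theta+(s,s')$ is a bijection between configurations with display in $\tilde A$, then $\theta+(s,s')\in G_{ij}$.

By (J1), each member and its inverse preserve down-closed sets, so each member is an order-isomorphism. The same holds in any isomorphism family.

A **strategy** is a plain strategy $\sigma:S\to A$ with a joint symmetry $\tilde S$ on the one-member family $(\sigma)$.

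These are exactly the ∼-strategies of [CCW]. Condition (J2) is thinness and, given receptivity, (J3) is ∼-receptivity. The set $\tilde S$ is automatically an isomorphism family. Positive extensions come from (J2). For a negative extension, extend the display in $\tilde A$ and apply receptivity and (J3).

We write $\sigma:A\rightsquigarrow B$ for a strategy on $A^\perp\parallel B$. The tensor $\sigma\otimes\tau$ is the disjoint union with componentwise structure.

For maps $f,g$, write $f\sim g$ if $\{(fs,gs):s\in x\}$ is a symmetry for every configuration $x$. Strategies $\sigma_0,\sigma_1$ on $A$ are:

- **weakly equivalent** if there are symmetry-preserving maps $f_{01}:S_0\to S_1$ and $f_{10}:S_1\to S_0$ with $\sigma_jf_{ij}\sim\sigma_i$ and $f_{ji}f_{ij}\sim\mathrm{id}$;
- **weakly isomorphic**, written $\sigma_0\approx\sigma_1$, if moreover these maps are mutually inverse and every $\partial(f_{01}|_x)$ lies in $\tilde A_+$;
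- **isomorphic**, written $\sigma_0\cong\sigma_1$, if moreover $\sigma_1f_{01}=\sigma_0$.

## 3. Weak isomorphism is joint symmetry

**Lemma 1.** For strategies $\sigma_0,\sigma_1$ on $A$, the following are equivalent:

- (a) they are weakly isomorphic;
- (b) they are weakly equivalent;
- (c) they have a joint symmetry with $G_{00}=\tilde S_0$ and $G_{11}=\tilde S_1$.

*Proof.* Clearly (a) implies (b).

*(b) implies (c).* Put $f_{ii}=\mathrm{id}$, and let $G_{ij}$ consist of the composites $\theta\circ f_{ij}|_x$ with $\theta\in\tilde S_j$. Their displays lie in $\tilde A$. They include the empty bijection and are closed under restriction. They are closed under composition because $f_{jk}$ preserves symmetry and $f_{jk}f_{ij}\sim f_{ik}$. If $p:x\to y$ is in $G_{ij}$, then $q=f_{ji}|_y\circ p$ is in $G_{ii}=\tilde S_i$, so $p^{-1}=q^{-1}\circ f_{ji}|_y\in G_{ji}$. This proves (J1).

Extensions of $\theta\circ f_{ij}|_x$ to $x+s$ correspond to extensions of $\theta$ to $f_{ij}x+f_{ij}s$. One has its display in $\tilde A$ exactly when the other does. So (J2) and (J3) are inherited from $\tilde S_j$.

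*(c) implies (a).* Let $P_{ij}=\{\theta\in G_{ij}:\partial\theta\in\tilde A_+\}$. These sets satisfy (J1). We claim that

> every configuration $x$ of $S_i$ is the domain of exactly one $p_x\in P_{ij}$.

This is clear for $x=\emptyset$. Assume it for $x$, and let $s$ be enabled at $x$. Any member of $P_{ij}$ with domain $x+s$ must extend $p_x$.

- If $s$ is positive, (J2) gives exactly one extension in $G_{ij}$. It lies in $P_{ij}$ by (G2).
- If $s$ is negative, $\partial p_x$ extends within $\tilde A_+$ to $\sigma_i(x+s)$. Two such extensions $\alpha,\beta$ are equal, by (2) applied to $\beta\alpha^{-1}$. By receptivity and (J3), exactly one extension of $p_x$ in $G_{ij}$ has this display.

This proves the claim. Put $f_{ij}(s)=p_{[s]}(s)$. By uniqueness $f_{ij}|_x=p_x$, so $f_{ij}$ is a map whose displays lie in $\tilde A_+$. Uniqueness in $P_{ii}$ gives $f_{ji}f_{ij}=\mathrm{id}$. Finally, $f_{ij}$ sends a symmetry $\theta:x\to y$ in $G_{ii}$ to $p_y\theta p_x^{-1}\in G_{jj}$. ∎

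## 4. Composition and congruence

Let $\sigma:S\to A^\perp\parallel B$ and $\tau:T\to B^\perp\parallel C$ be plain strategies. For configurations $x$ of $S$ and $y$ of $T$, write $\sigma x=x_A\parallel x_B$ and $\tau y=y_B\parallel y_C$. Within a given configuration we identify events with their images.

A pair $w=(x,y)$ is *matching* if $x_B=y_B$. Its graph has vertex set $x_A\sqcup x_B\sqcup y_C$, with an edge $d\to e$ whenever $d<e$ in $x$ or in $y$. We call $w$ an **interaction** if this graph is acyclic, and then order its vertices by reachability. The matching pairs contained in $w$ are exactly its down-closed subsets, and they carry the induced order.

Vertices in $B$ are *hidden*. The others are *visible* and take their polarity from $A^\perp\parallel C$. A **witness** is an interaction whose maximal vertices are visible.

The events of the **composite** $\tau\odot\sigma$ are the witnesses with a greatest vertex, and each is mapped to that vertex. They are ordered by inclusion. A finite set of them is consistent if its union is an interaction. This is the composition of [CCW], where interactions appear as secured bijections. The order of $A$ and $C$, which is also included there, is redundant by (1).

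The assignments

$$z\mapsto\textstyle\bigcup z,\qquad w\mapsto\{[e]_w:e\text{ visible in }w\}$$

are inverse order-isomorphisms between configurations of the composite and witnesses. Indeed, a witness $w$ is the union of these $[e]_w$, and they are exactly the events contained in $w$. We identify a configuration, as a poset, with the visible part of its witness.

**Lemma 2.** $\tau\odot\sigma$ is a plain strategy. Adding a negative event to one of its configurations adds just one vertex to the witness.

*Proof.* It is a map by the description of its configurations. A cover in an interaction $(x,y)$ is a cover in $x$ or in $y$. So courtesy of $\sigma$ and $\tau$ gives:

$(*)$ If $d\lessdot e$ in an interaction, and $d$ is visible positive or $e$ is visible negative, then $d\lessdot e$ in $A$ or in $C$.

A cover $d\lessdot e$ in the composite refines to a chain of covers in a witness, with all intermediate vertices hidden. If $d$ is positive, apply $(*)$ to the first step. If $e$ is negative, apply it to the last. In both cases the chain has one step, which is a cover in the game. This proves courtesy.

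Let $z$ have witness $w=(x,y)$, and let a negative move $e$, say in $C$, be enabled at its image. In the witness of any extension of $z$ over $e$, the immediate predecessors of $e$ are visible by $(*)$, so they lie in $w$. That witness is therefore $(x,y+t)$ with $t$ over $e$. Conversely, every such pair is a witness, since the new vertex has no outgoing edge. Receptivity of $\tau$ gives exactly one $t$. ∎

Now let $G$ and $H$ be joint symmetries on families $(\sigma_i)_{i\in I}$ and $(\tau_i)_{i\in I}$ of plain strategies as above. An **$ij$-link** from an interaction $w=(x,y)$ of $\sigma_i,\tau_i$ is a pair

$$\varphi:x\to x'\text{ in }G_{ij},\qquad\psi:y\to y'\text{ in }H_{ij}$$

whose displays agree on $B$. Since $\varphi$ and $\psi$ are order-isomorphisms, their displays glue to a graph isomorphism from $w$ to $w'=(x',y')$. So $w'$ is an interaction, and it is a witness if $w$ is.

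A link between witnesses induces a bijection between their visible parts. Let $K_{ij}$ be the set of these bijections. For a one-member family, $K$ is the symmetry that [CCW] puts on the composite.

**Lemma 3.** $K$ is a joint symmetry on $(\tau_i\odot\sigma_i)_{i\in I}$.

*Proof.* The displays lie in $\tilde A\parallel\tilde C$. Links compose, invert and restrict, and they include the identities and the empty link. Since each configuration has a unique witness, (J1) follows.

Let $(\varphi,\psi)$ be an $ij$-link from $w$, and let $w+e$ be an interaction with one more vertex.

*(i) If $e$ is hidden or visible positive, the link has exactly one extension to $w+e$.* The vertex $e$ is positive for exactly one of the two strategies, say $\sigma_i$. By (J2), $\varphi$ extends uniquely. If $e$ is visible, we are done. Otherwise the extension of $\varphi$ prescribes the display of the extension of $\psi$. As $e$ is negative for $\tau_i$, receptivity and (J3) give exactly one such extension.

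*(ii) If $e$ is visible negative, each extension of the visible display to $e$ within $\tilde A\parallel\tilde C$ comes from exactly one extension of the link.* This is receptivity and (J3) for the strategy containing $e$.

By adding vertices one at a time, we see from (i) and (ii) that an $ij$-link from $w$ is determined by its visible display. So each $\theta\in K_{ij}$ is induced by a unique link.

Let $\theta\in K_{ij}$ have domain $z$, and let $s$ be enabled at $z$. By uniqueness, any extension of $\theta$ in $K_{ij}$ is induced by an extension of its link.

If $s$ is positive, the witness of $z+s$ arises from that of $z$ by adding hidden vertices and one positive vertex. So (i) gives (J2).

If $s$ is negative, the witness gains just one vertex, by Lemma 2. Given $\theta+(s,s')$ as in (J3), statement (ii) yields $\theta+(s,s'')\in K_{ij}$ with the same display. Receptivity of $\tau_j\odot\sigma_j$ gives $s''=s'$. ∎

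**Corollary 4.** Strategies compose. If $\sigma_0\approx\sigma_1$ and $\tau_0\approx\tau_1$, then $\tau_0\odot\sigma_0\approx\tau_1\odot\sigma_1$.

*Proof.* The first statement is Lemma 3 with $I=\{0\}$. For the second, Lemma 1 supplies joint symmetries $G,H$ with $I=\{0,1\}$. Lemma 3 gives a joint symmetry $K$, where $K_{ii}$ is the symmetry of $\tau_i\odot\sigma_i$. Apply Lemma 1 again. ∎

## 5. Copycat

Each $a\in A$ has two copies in $A^\perp\parallel A$, of opposite polarities. The *twin edge* of $a$ goes from the negative copy to the positive one.

**Copycat** $\mathrm{cc}_A$ has the events of $A^\perp\parallel A$, mapped identically to the game. Its order is generated by the order of the game and the twin edges. There are no cycles: the game order strictly increases the underlying move, and a twin edge preserves the move and goes from $-$ to $+$. A set is consistent if its down-closure is consistent in the game.

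The configurations are thus those $u\parallel v$ that contain the twin of each of their positive events. With polarities read in $A$, this says

$$u\cap v\subseteq^+u,\qquad u\cap v\subseteq^-v.$$

The symmetries are the $\theta_1\parallel\theta_2\in\tilde A\parallel\tilde A$ that are order-isomorphisms between such configurations. The condition of being an order-isomorphism is equivalent to $\theta_1=\theta_2$ on $u\cap v$. Indeed, this equation says that twin edges go to twin edges. It is necessary because twin edges are exactly the covers between the two sides. It is sufficient because a configuration has one twin edge for each positive event, so twin edges are then mapped bijectively.

**Lemma 5.** $\mathrm{cc}_A$ is a strategy.

*Proof.* Receptivity is clear from the description of configurations. Every cover is a twin edge or a cover in the game, which gives courtesy. Condition (J1) is clear. Condition (J3) holds because adding a negative event creates no twin edge.

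For (J2), let $\theta_1\parallel\theta_2:u\parallel v\to u'\parallel v'$ be a symmetry, and let a positive event be enabled at its domain. By duality, suppose it is the right copy of $a$. Then $a\in u$, and $a$ is enabled at both $v$ and $u\cap v$. The only possible extension replaces $\theta_2$ by $\theta_2+(a,\theta_1a)$. We must show that this lies in $\tilde A$.

Choose $\psi\in\tilde A$ extending $\theta_2$ to $v+a$, and put $y=\theta_2(u\cap v)$. Composing restrictions of $\psi^{-1}$ and $\theta_1$ gives

$$\mathrm{id}_y+(\psi a,\theta_1a)\in\tilde A.$$

By (G2) this lies in $\tilde A_+$. Extend it to $\beta\in\tilde A_+$ with domain $v'+\psi a$. Since $y\subseteq^-v'$, (2) shows that $\beta$ is the identity on $v'$. Hence $\theta_2+(a,\theta_1a)=\beta\psi\in\tilde A$. ∎

## 6. Proof of Theorem A

A configuration is **$+$-covered** if its maximal events are positive. For configurations $x,y$ of a strategy $\sigma$ on $A$, and $\alpha:\sigma x\to\sigma y$ in $\tilde A$, write $x\cong_\alpha y$ if the bijection with display $\alpha$ is in $\tilde S$.

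**Lemma 6.** A strategy is determined up to isomorphism by its poset of $+$-covered configurations, their images in the game, and the relations $\cong_\alpha$ between them.

*Proof.* Suppose $p\subseteq y$ and $\sigma p\subseteq^-u\subseteq\sigma y$, where $p,y,u$ are configurations. Then the part of $y$ over $u$ is a configuration. Indeed, its events outside $p$ are negative, so by courtesy their immediate predecessors also lie over $u$. Applying receptivity one move at a time, we conclude that whenever $\sigma p\subseteq^-u$, exactly one configuration over $u$ contains $p$.

Let $x^\circ$ be the down-closure of the positive events of $x$. The preceding paragraph gives the following.

- The assignment $x\mapsto(x^\circ,\sigma x)$ is a bijection from configurations to pairs $(p,u)$ with $p$ $+$-covered and $\sigma p\subseteq^-u$.
- We have $x\subseteq y$ if and only if $x^\circ\subseteq y^\circ$ and $\sigma x\subseteq\sigma y$.
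- We have $x\cong_\alpha y$ if and only if $\alpha$ restricts to some $\alpha^\circ$ with $x^\circ\cong_{\alpha^\circ}y^\circ$. This uses (J1) in one direction and repeated (J3) in the other.

So the given data determine the poset of all configurations, with their images and the relations $\cong_\alpha$.

Finally, events $s$ correspond to the configurations $[s]$, which are those with exactly one immediate predecessor under inclusion. The move $\sigma s$ is the difference between the images of $[s]$ and of that predecessor. Also $s\in x$ if and only if $[s]\subseteq x$. This recovers the strategy. ∎

**Lemma 7.**

- (a) The $+$-covered configurations of $\tau\odot\sigma$ correspond to the interactions $(x,y)$ with $x$ and $y$ $+$-covered. Moreover, $(x,y)\cong_{\alpha\parallel\gamma}(x',y')$ if and only if $x\cong_{\alpha\parallel\beta}x'$ and $y\cong_{\beta\parallel\gamma}y'$ for some $\beta$.
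- (b) Those of $\mathrm{cc}_A$ are the $u\parallel u$. Moreover, $u\parallel u\cong_{\alpha\parallel\beta}v\parallel v$ if and only if $\alpha=\beta$.
- (c) Those of $\sigma\otimes\tau$ are the pairs of $+$-covered configurations, related componentwise.

*Proof.* The statements about $\cong$ restate the descriptions of the symmetries, and (c) is immediate.

(a) Suppose $x$ and $y$ are $+$-covered. A maximal vertex of $(x,y)$ is positive in each of $x,y$ that contains it. It is therefore visible and positive.

Conversely, suppose all maximal vertices are visible and positive, but $e$ is negative and maximal in, say, $x$. Then $e\lessdot e'$ in the interaction for some $e'$, and this must be a cover in $y$. So $e$ is hidden and is positive in $y$. Courtesy gives $e\lessdot e'$ in $B$. By (1), $e<e'$ in $x$, a contradiction.

(b) The down-closure of the positive copy of $a$ is $[a]\parallel[a]$. The $+$-covered configurations are the consistent finite unions of these sets. ∎

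By Lemmas 6 and 7, the laws reduce to regrouping tuples of configurations, provided that acyclicity is preserved. Two observations ensure this.

**(H) Hiding does not affect cycles.** Glue a graph to an interaction $w$ along visible vertices. The result is acyclic if and only if it is acyclic after replacing $w$ by its visible part. Indeed, no cycle uses only edges of $w$, and each maximal stretch of such edges in a cycle has visible endpoints.

**(C) Copycat creates no cycles.** Let a graph $\Gamma$ contain a configuration $u$ of $A$, with its strict order among the edges. Glue one side of the copycat configuration $u\parallel u$ to it. The result is acyclic if and only if $\Gamma$ is. To see this, project the new copy of $u$ onto the old one. Every generating edge other than a twin edge maps to an edge of $\Gamma$, and twin edges alone form no cycle.

*Associativity.* By Lemma 7 and (H), the $+$-covered configurations of either bracketing of a triple composite are the matching triples of $+$-covered configurations whose orders have acyclic union. In both bracketings they are ordered componentwise. In both, a symmetry is given by three symmetries whose displays agree on the two middle games. Lemma 6 gives the isomorphism.

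*Units.* For $\sigma:C\otimes A\rightsquigarrow B$, let $\sigma^\sharp:C\rightsquigarrow A^\perp\otimes B$ be the same strategy with its game rebracketed. For $\rho:D\rightsquigarrow C$ we have

$$\big(\sigma\odot(\rho\otimes\mathrm{cc}_A)\big)^\sharp\ \cong\ \sigma^\sharp\odot\rho.\tag{3}$$

Indeed, a $+$-covered configuration on the left has the form $((r,u\parallel u),x)$. Matching forces $u=x_A$, and by (C) its graph is acyclic exactly when that of $(r,x)$ is. By Lemma 7(b), dropping $u\parallel u$ preserves and reflects the relations $\cong_\alpha$. So Lemma 6 applies.

Taking $C=D=1$ gives $\sigma\odot\mathrm{cc}_A\cong\sigma$. The other unit law is its mirror image. With Corollary 4 and Lemma 5, this makes $\mathbf{Tcg}$ a category.

*Tensor.* Tensor preserves $\approx$, and $\mathrm{cc}_A\otimes\mathrm{cc}_B\cong\mathrm{cc}_{A\otimes B}$. A disjoint union of two graphs is acyclic exactly when both are. So Lemmas 6 and 7 give

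$$(\tau\otimes\tau')\odot(\sigma\otimes\sigma')\cong(\tau\odot\sigma)\otimes(\tau'\odot\sigma').$$

For an isomorphism of games $h:A\to B$, let $\mathrm{cc}_h:A\rightsquigarrow B$ be $\mathrm{cc}_A$ with its right side renamed by $h$. Up to isomorphism, it is also $\mathrm{cc}_B$ with its left side renamed by $h^{-1}$. By the unit laws, composing with $\mathrm{cc}_h$ just renames moves. Hence $h\mapsto\mathrm{cc}_h$ is a functor that preserves $\otimes$.

Apply this functor to the associativity, unit and exchange isomorphisms of disjoint union. Their coherence diagrams are preserved. Naturality says that rebracketing or permuting a disjoint union of strategies, or dropping an empty component, only renames it. So $\mathbf{Tcg}$ is symmetric monoidal.

*Duals.* Read $\mathrm{cc}_A$ as $\eta:1\rightsquigarrow A^\perp\otimes A$ and as $\varepsilon:A\otimes A^\perp\rightsquigarrow1$. A $+$-covered configuration of

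$$(\varepsilon\otimes\mathrm{cc}_A)\odot(\mathrm{cc}_A\otimes\eta)$$

consists of four copycat configurations joined end to end. Matching forces all four to be the same $u\parallel u$, and by (C) every $u$ occurs. A symmetry likewise consists of the same $\alpha\parallel\alpha$ four times. By Lemma 6, the composite is isomorphic to $\mathrm{cc}_A$. The other triangle identity is proved in the same way. ∎

## 7. Proof of Theorem B

### 7.1 Arenas and pointers

An **arena** is a countable forest whose polarities alternate along covers, with all finite sets consistent. It is *negative* if its roots are negative.

The **expansion** $!D$ of an arena $D$ is the forest of functions $[a]\to\mathbb N$, for $a\in D$, ordered by extension. Such a move has *label* $a$, the polarity of $a$, and an *index*, which is its value at $a$. It is determined by its label, its index and its parent, if it has one. Symmetries are the bijections between configurations that preserve labels and parents. The family $\widetilde{!D}_+$ consists of those that also preserve the indices of negative moves, and $\widetilde{!D}_-$ is defined dually.

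This is a game. Conditions (G1) and (G2) are immediate. To extend a symmetry by one move, keep its index if that is required, and otherwise choose a fresh one. In the first case the target is unused, since its preimage would have the same label, parent and index as the new move. We identify $!(A\parallel B)$ with $!A\parallel{!B}$, and $!(A^\perp)$ with $(!A)^\perp$.

A map $\sigma:S\to{!D}$ amounts to giving each event $s$:

- a label $\ell(s)\in D$ of the same polarity;
- an index $n(s)\in\mathbb N$;
- unless $\ell(s)$ is a root, a *pointer* $j(s)<s$ labelled by the parent of $\ell(s)$.

These data are subject to one condition:

**(Inj)** Distinct events of a configuration have distinct triples $(\ell,j,n)$.

Indeed, given $\sigma$, let $j(s)$ be the event of $[s]$ over the parent of $\sigma s$. Conversely, the data define $\sigma$ by recursion along pointers, and (Inj) gives injectivity on configurations by induction on depth.

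In these terms the definitions read as follows.

- *Courtesy.* No cover joins two positive events, and the only possible immediate predecessor of a negative event is its pointer.
- *Receptivity.* Let $x$ be a configuration, $d$ a negative label and $k$ an index. Let $p\in x$ be labelled by the parent of $d$, or be absent if $d$ is a root. Then exactly one event with triple $(d,p,k)$ is in $x$ or enabled at $x$.
- *Displays.* A display is a symmetry exactly when the bijection preserves labels and pointers.
- *Weak isomorphism.* This is an isomorphism of event structures with symmetry that preserves labels, pointers and the indices of negative events.

Positive indices occur only in (Inj). So **changing the indices of positive events, subject to (Inj), gives a weakly isomorphic strategy.**

### 7.2 The category

Call a strategy **threaded** if it satisfies the three conditions of [CCW]:

- *binary conflict*: every pairwise consistent finite set is consistent;
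- *negativity*: minimal events are negative;
- *single-threadedness*: each $[s]$ has a least event $\mathrm{init}(s)$, and events with different values of $\mathrm{init}$ are consistent.

The fibres of $\mathrm{init}$ are the *threads*. There is no causality or conflict between different threads.

For negative arenas $A,B$, the set $\mathbf{Cho}(A,B)$ consists of the threaded strategies $!A\rightsquigarrow{!B}$ up to $\approx$. In such a strategy, minimal events are labelled by roots of $B$, since the roots of $A^\perp$ are positive. Conversely, an event labelled by a root of $B$ is minimal, by courtesy. Hence

$$\text{if }\ell(s)\in B,\text{ the chain of pointers from }s\text{ ends at }\mathrm{init}(s).\tag{4}$$

**Lemma 8.** Between expansions of negative arenas, copycats are threaded, and threaded strategies are closed under $\otimes$ and $\odot$.

*Proof.* Copycat has no conflict. The least event below either copy of a move is the negative copy of its root. The case of $\otimes$ is immediate.

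Consider $\tau\odot\sigma$, with middle game $!B$. Take finitely many pairwise consistent events. By binary conflict in $\sigma$ and $\tau$, their union is a matching pair. Each of these events is closed under predecessors in the graph of the union, so it would contain any cycle that it meets. The union is thus an interaction, which proves binary conflict.

In an interaction $(x,y)$, define

$$r(e)=\mathrm{init}_\tau(e)\ \text{ for }e\in y,\qquad r(e)=\mathrm{init}_\tau(\mathrm{init}_\sigma(e))\ \text{ for }e\in x.$$

The second formula makes sense because $\mathrm{init}_\sigma(e)$ is hidden. The two formulas agree on hidden $e$: by (4), $\mathrm{init}_\sigma(e)$ is the root of $e$ in $!B$, and by (1) this root is below $e$ in $y$.

So $r$ is constant along edges, $r(e)\le e$, and $r(e)$ is visible and negative. Thus $r(e)$ is the least vertex below $e$. This gives negativity and the existence of $\mathrm{init}$ in the composite.

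Finally, let two events $(x,y)$ and $(x',y')$ have different values of $\mathrm{init}$. Then $y$ and $y'$ lie in different threads of $\tau$, so they are disjoint and their union is a configuration. Hence $x_B$ and $x'_B$ are disjoint. So $x$ and $x'$ share no minimal event, and therefore no thread. The union of the two events is then a disjoint union of interactions, and so is an interaction. ∎

By Theorem A and Lemma 8, $\mathbf{Cho}$ is a symmetric monoidal category, with tensor $A\times B:=A\parallel B$.

### 7.3 Products

A threaded strategy $!A\rightsquigarrow1$ has no minimal event, so it is empty. The empty strategy $e_A$ is receptive because $A$ is negative. Thus $1$ is terminal.

Put $\pi_1=\mathrm{cc}_{!A}\otimes e_B$ and $\pi_2=e_A\otimes\mathrm{cc}_{!B}$. These are natural in $A$ and $B$, because $\otimes$ is a functor and $1$ is terminal.

Let $\sigma:{!C}\rightsquigarrow{!(A\times B)}$ be threaded. Split its events as $S=S_1\parallel S_2$, according to whether $\mathrm{init}(s)$ is labelled in $A$ or in $B$. By (4), all labels in $A$ occur in $S_1$ and all labels in $B$ occur in $S_2$. Symmetries preserve this splitting, as they preserve order and labels.

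The part containing a negative event is determined by its pointer, or by its label if it has no pointer. So the conditions of §7.1 restrict to each part, and we obtain threaded strategies $\sigma_1:{!C}\rightsquigarrow{!A}$ and $\sigma_2:{!C}\rightsquigarrow{!B}$.

By Lemma 7 and (C), the $+$-covered configurations of $\pi_i\odot\sigma$ are those of $S$ contained in $S_i$, with the same symmetries. Hence $\pi_i\odot\sigma\cong\sigma_i$.

Conversely, given $\sigma_1$ and $\sigma_2$, define $\langle\sigma_1,\sigma_2\rangle$ on $S_1\parallel S_2$, with symmetry $\tilde S_1\parallel\tilde S_2$. Keep all labels and pointers. For events labelled by roots of $C$, which are positive, replace the index $k$ by $2k$ in $S_1$ and by $2k+1$ in $S_2$. This ensures (Inj), since only such events could have equal triples in different parts.

The same observation about negative events shows that this is a threaded strategy. The construction respects $\approx$, and its two parts are weakly isomorphic to $\sigma_1$ and $\sigma_2$.

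It remains to show that $\sigma\approx\langle\sigma_1,\sigma_2\rangle$ when $\sigma_1,\sigma_2$ are the parts of $\sigma$. The event structures, labels, pointers and negative indices agree, and $\tilde S\subseteq\tilde S_1\parallel\tilde S_2$. We prove the reverse inclusion by induction on size. Suppose $\theta\in\tilde S$ and $\theta+(s,s')\in\tilde S_1\parallel\tilde S_2$.

- If $s$ is negative, apply (J3) for $\tilde S$.
- If $s$ is positive, $\theta$ has an extension to $s$ in $\tilde S$. It equals $\theta+(s,s')$, by (J2) for $\tilde S_1\parallel\tilde S_2$.

Thus $(A\times B,\pi_1,\pi_2)$ is a product. By naturality of the projections, the product of morphisms is their tensor.

### 7.4 Exponentials

The negative arena $A\Rightarrow B$ consists of $B$ together with a copy $\{b\}\times A^\perp$ of $A^\perp$ above each root $b$ of $B$. We call $b$ the *tag* of the label $(b,a)$. We construct inverse bijections

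$$\Phi:\mathbf{Cho}(C,A\Rightarrow B)\ \rightleftarrows\ \mathbf{Cho}(C\times A,B):\Psi$$

that leave the event structure and its symmetry unchanged. Fix an injection $\kappa:B\times\mathbb N\times\mathbb N\to\mathbb N$.

- $\Phi$ relabels each event $s$ labelled $(b,a)$ by $a$. If $a$ is a root, it also replaces the index by $\kappa(b,n(j(s)),n(s))$ and deletes the pointer.
- $\Psi$ relabels each event $s$ labelled $a\in A$ by $(\ell(\mathrm{init}(s)),a)$. If $a$ is a root, it also adds the pointer $j(s)=\mathrm{init}(s)$.

Both operations preserve (Inj). This is clear for $\Psi$, which only adds information. For $\Phi$, consider an event labelled $(b,a)$ in a given configuration. If $a$ is not a root, its tag is that of its pointer. If $a$ is a root, its new index encodes its tag, its old index and the index of its old pointer. The tag and that last index identify the old pointer, by (Inj). In both cases the new triple determines the old one.

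Both operations produce strategies, for the following reasons.

- Conditions (J1) and (J2) do not mention the game.
- Symmetries still preserve labels and pointers, because they preserve $\mathrm{init}$.
- The roots of $A^\perp$ are positive, so no negative event changes its pointer or index. The tag of a negative event is determined by its pointer. Hence courtesy, receptivity and (J3) are unaffected.

Weak isomorphisms also preserve $\mathrm{init}$, so $\Phi$ and $\Psi$ respect $\approx$. By (4), $\Psi$ restores exactly the tags and pointers that $\Phi$ deletes. Thus $\Psi\Phi$ and $\Phi\Psi$ change only positive indices, and $\Phi$ is a bijection on classes.

Finally, the new image of an event under $\Phi$ depends only on its old image. That is,

$$\Phi(\sigma)^\sharp=(\mathrm{id}\parallel\chi)\circ\sigma$$

for a fixed function $\chi:{!(A\Rightarrow B)}\to{!A^\perp}\parallel{!B}$. Applying $\chi$ changes neither the order of $\sigma$, nor its symmetries, nor its moves in $!C$. So it does not change the interactions or links with any threaded $\rho:{!D}\rightsquigarrow{!C}$. With (3), this gives

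$$\Phi(\sigma\odot\rho)^\sharp=\Phi(\sigma)^\sharp\odot\rho\cong\big(\Phi(\sigma)\odot(\rho\otimes\mathrm{cc}_{!A})\big)^\sharp.$$

Hence $\Phi$ is natural in $C$. So $A\Rightarrow B$ represents the functor $\mathbf{Cho}(-\times A,B)$, and $\mathbf{Cho}$ is cartesian closed. ∎
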